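# The log-concave moment problem is solvable in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose a random variable has given first $m$ moments and is log-concave, or is discrete with increasing failure rate. Finding sharp bounds on $\mathbb P(X\ge s)$ or $\mathbb E(X-s)_+$ is then a nonconvex problem. We give a deterministic algorithm that tests feasibility and computes these bounds to $B$ bits, in time polynomial in $m$, $B$ and the size of the data. We also show that, for every $m$, extremal log-concave densities can be found in a one-parameter family that does not depend on $s$. For arbitrary objectives, the weighted discrete problem is NP-hard.

## 1. Introduction

Let $\mathcal P$ be one of the following classes.

* **(LC)** Log-concave densities on a closed interval $I\subseteq\mathbb R$ with rational or infinite endpoints.
* **(DLC)** Laws on $\{0,\dots,n\}$ with $\mathbb P(X=j)=f_j\nu_j$. Here the $\nu_j>0$ are given rational weights and $(f_j)$ is log-concave without internal zeros. Equal weights give the usual discrete log-concave laws.
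* **(IFR)** Laws on $\{0,\dots,n\}$ with increasing failure rate, that is, with $\mathbb P(X\ge j)$ log-concave in $j$.

For $m\ge2$ and $q\in\mathbb R^m$, let $\mathcal P(q)$ consist of the members with $\mathbb EX^j=q_j$ for $1\le j\le m$. Let $g(t)$ be $\mathbf 1_{t\ge s}$ or $(t-s)_+$. Write $\mathrm{OPT}$ for the maximum, or the minimum, of $\mathbb Eg(X)$ over $\mathcal P(q)$.

### Previous results

Without shape constraints this is the problem of Chebyshev, Markov and Krein [12], and it is a linear or semidefinite program [2, 16]. The semidefinite approach extends to many convex classes of laws [15]. Our three classes are not convex.

Chen, He, Jiang, Ryan and Zhang [5] treated (IFR) and unweighted (DLC). They proved that some optimizer has at most $m$ geometric pieces. Their algorithm, worked out for $m=2$, enumerates the breakpoints and solves a polynomial system for each choice. In general there are about $\binom n{m+1}$ choices. They left efficient computation, the continuous case and the robust newsvendor problem for future work.

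For (LC), the reduction to $m$ pieces is due to Fradelizi and Guédon [10]. It leaves $m+1$ free parameters after the moments are imposed. Eskenazis, Nayar and Tkocz [9] found the extremizers among symmetric log-concave functions when the objective is another moment.

Sharp tail bounds are known for two moments. Barlow and Marshall [1] treated monotone failure rates. For (LC) on $\mathbb R$, see Pinelis [14] for one-sided bounds, and Grechuk and Zabarankin [11] for the two-sided bound and earlier references.

To my knowledge, no algorithm polynomial in $m$ was known for any of the three classes, even for feasibility.

### New results

**Theorem 1.** There is a deterministic algorithm with the following guarantee for each of the three classes. Its input is rational data and $\varepsilon=2^{-B}$. Its bit complexity is polynomial in $m$, $B$, the bit length of the data and, in the discrete cases, $n$. It either correctly reports that $\mathcal P(q)=\emptyset$, or outputs a law in $\mathcal P$ with
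$$|\mathbb EX^j-q_j|\le\varepsilon\qquad(1\le j\le m).$$
If $\mathcal P(q)\neq\emptyset$, the output also satisfies $|\mathbb Eg(X)-\mathrm{OPT}|\le\varepsilon$.

No strict feasibility or conditioning is assumed. The output density or survival function is the normalized exponential of a rational piecewise affine function.

For a piecewise log-affine density on $I$, define its *index* as $2k+k'$. Here $k$ is the number of kinks inside the support, and $k'$ is the number of endpoints of the support that are interior to $I$.

**Theorem 2.** In case (LC), if $\mathcal P(q)\ne\emptyset$, the maximum and the minimum of $\mathbb Eg(X)$ are attained by densities of index at most $m$. For each value of $\mathbb EX^{m+1}$, the set $\mathcal P(q)$ contains at most two densities of index at most $m$.

For $m=2$ and $I=\mathbb R$, these are the truncated exponential and asymmetric Laplace families of [14].

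**Corollary (robust newsvendor).** Suppose $\mathcal P(q)\neq\emptyset$ and $c_1,c_2\ge0$ are rational. An $\varepsilon$-minimizer of
$$s\mapsto c_1s+c_2\max_{\mathcal P(q)}\mathbb E(X-s)_+$$
on a given bounded rational interval can be computed in polynomial time.

Some restriction on the objective is necessary.

**Theorem 3.** If Theorem 1 holds for (DLC) with arbitrary weights and arbitrary $g:\{0,\dots,n\}\to\mathbb Q$, then $\mathrm P=\mathrm{NP}$.

### Method

We represent the negative logarithmic derivative of the density or survival function by a monotone staircase. Staircases with $N$ parameters and $N-1$ fixed moments form a curve. We prove two facts about this curve.

1. Its tangent vector is given by determinants that are integrals of nonnegative products. They therefore stay away from zero on a large complex neighbourhood, however ill-conditioned the moment equations are.
2. Its points interlace. This makes its length polynomial in the metric defined by those neighbourhoods.

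We can thus trace the whole curve in polynomial time. Tracing $m$ curves matches the moments one at a time, and tracing two more finds the global optimum.

Comparing moments by counting sign changes is classical [12, 9]. The link between the length of an analytic trajectory and the cost of computing it is developed in [4].

We use two standard facts.

* A log-concave density with variance $v$ is at most $v^{-1/2}$. If $\mathbb EX^2\le1$, then $\mathbb P(|X|>R)\le e^{1-R}$ [13, Lemmas 5.5 and 5.7].
* A nondegenerate weak limit of log-concave densities has a log-concave density, and the densities converge almost everywhere [3, 8].

In particular, OPT is attained whenever $\mathcal P(q)\ne\emptyset$. Throughout, $C$ and the constants in $O(\cdot)$ are absolute.

## 2. A regularized model

Unbounded intervals are deferred to Section 6. Rescale the domain to $[0,1]$, and put $n=1$ in case (LC). Describe a law by a log-concave *profile* $f$, using a probability measure $\nu$ and a number $\kappa$.

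| Class | $f$ | $\nu$ | $\kappa$ |
|---|---|---|---|
| LC | density | Lebesgue measure | 1 |
| DLC | density with respect to $\nu$ | normalized weights at the points $j/n$ | 1 |
| IFR | $f(j/n)=\mathbb P(X\ge j/n)$ | uniform on $\{1/n,\dots,1\}$ | 0 |

For a signed measure $\mu$ put
$$M_j(\mu)=\int t^{j-1+\kappa}\,d\mu,\qquad G(\mu)=\pm\int g\,d\mu .$$
The sign is chosen so that we always maximize $G(f\nu)$.

In case (IFR), summation by parts gives
$$\mathbb Eh(X)=h(0)+\int n\big(h(t)-h(t-1/n)\big)f(t)\,d\nu .$$
After a rational triangular change of $q$, the constraints are therefore $M_j(f\nu)=q_j$ for $j\le m$. After $s$ is rounded up to the grid, $g$ becomes either the spike $n\mathbf 1_{\{s\}}$ or a unit step at $s$ with $g(s)\in[0,1]$. All these changes of variables cost polynomially many bits of accuracy.

If $g$ is affine on the original domain, only feasibility is at issue. So we may assume $0<s\le1$, and also $s<1$ when $\kappa=1$. Always $|g|\le n$.

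For any real $\lambda$ and any polynomial $P$ of degree at most $d$, with $d\ge 1$,
$$\lambda g-P\ \text{ has at most } d+2 \text{ sign changes.}\tag{1}$$
For a spike, altering one value adds at most two sign changes. For a step, the derivative $\lambda\delta_s-P'\,dt$ has at most $d+1$ sign changes, and we apply Rolle's theorem. The case $(t-s)_+$ follows from the step by Rolle's theorem again.

Fix an integer bound $A$ for the profiles. Take $A=1$ for (IFR) and $A\ge1/\min\nu_j$ for (DLC). For (LC) we may assume $q_1\in[0,1]$ and $v=q_2-q_1^2>0$, and we take $A\ge2/\sqrt v$. This bounds every log-concave density whose first two moments are within $v/4$ of $q_1,q_2$.

Let $\beta$ be a small power of $1/2$. Set
$$\Lambda=\begin{cases}8A/\beta&\text{(LC)},\\ n\lceil\log_2(4A/\beta)\rceil&\text{otherwise},\end{cases}\qquad \Lambda_0=-\kappa\Lambda,\qquad \eta=\frac{\beta}{4\Lambda}.$$
Let $\mathcal C\subset L^1[0,1]$ be the compact convex set of nondecreasing functions with values in $[\Lambda_0,\Lambda]$. For $\sigma\in\mathcal C$ define
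$$V_\sigma(t)=c+\int_0^t\sigma,\qquad \mu_\sigma=e^{-V_\sigma}\nu-\eta V_\sigma\,dt,\qquad W_\sigma=e^{-V_\sigma}\nu+\eta\,dt .$$
If $\kappa=0$, then $c=0$. If $\kappa=1$, then $c$ is the unique constant with $\mu_\sigma([0,1])=1$.

Write $M_j(\sigma)$ and $G(\sigma)$ for the values at $\mu_\sigma$. These are smooth functions of $\sigma\in L^1$. A variation $\dot V$ produces
$$\dot\mu=-\dot V\,W .\tag{2}$$
The purpose of the $\eta$-term is to ensure $W\ge\eta\,dt$.

The function $V_\sigma$ vanishes somewhere, so $|V_\sigma|\le\Lambda$. Let $f_\sigma$ be $e^{-V_\sigma}$, normalized if $\kappa=1$. It is the profile of a law in $\mathcal P$, and in total variation norm
$$\|\mu_\sigma-f_\sigma\nu\|\le2\eta\Lambda=\beta/2 .$$

**Lemma 4.** For every profile $f\le A$ there is $\sigma\in\mathcal C$ with $\|\mu_\sigma-f\nu\|\le\beta$.

*Proof.* In the discrete cases, first interpolate $f$ log-affinely. Put
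$$\bar f(t)=\sup_u f(u)e^{-\Lambda|t-u|}\ge f(t).$$
Then $-\log\bar f$ is convex and $\Lambda$-Lipschitz. In case (IFR) it is nondecreasing and vanishes at $0$. Let $\sigma\in\mathcal C$ be its derivative.

In the discrete cases, the supremum at a grid point is attained at a grid point, so $\bar f-f\le Ae^{-\Lambda/n}$ on the grid. In case (LC), the set $\{\bar f>y\}$ lies within distance $\Lambda^{-1}\log(A/y)$ of the interval $\{f>y\}$. Integrating over $0<y<A$ gives $\int(\bar f-f)\le2A/\Lambda$.

So $\|\bar f-f\|_{L^1(\nu)}\le\beta/4$ in every case. Normalizing at most doubles this error. ∎

## 3. Staircases

A *staircase of order* $N\ge0$ is a monotone path from $(0,\Lambda_0)$ to $(1,\Lambda)$ with $N+2$ sides, alternately horizontal and vertical. The sides are numbered $0,\dots,N+1$ and may have length zero. A staircase is the completed graph of some $\sigma\in\mathcal C$.

Let $z_i$ be the height of side $i$ if it is horizontal, and its abscissa if it is vertical. The values $z_0,z_{N+1}$ are fixed, and $z=(z_1,\dots,z_N)$ is the parameter. Let $z_{-1}$ and $z_{N+2}$ be the remaining coordinates of the initial and final points. Then side $i$ has length $\ell_i=z_{i+1}-z_{i-1}$.

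Let $\mathcal S_N^+$ be the family whose last side is vertical, and $\mathcal S_N^-$ the family whose last side is horizontal. Each is parametrized by the polytope $\{z:\text{all }\ell_i\ge0\}$. Adding a null side at the beginning embeds $\mathcal S_{N-1}^\pm$ in $\mathcal S_N^\pm$. Adding one at the end embeds it in $\mathcal S_N^\mp$.

Say that a function $h$ has *type* $k$ if $ph\ge0$ a.e. for some monic polynomial $p$ of degree $k$ with all roots in $[0,1]$. Equivalently, outside a null set there are no $k+1$ increasing points at which $h$ alternates strictly in sign and ends negative. To construct $p$, place roots at the sign changes and pad with roots at $0$ or $1$.

**Lemma 5.**

(a) If $\sigma\in\mathcal S_N^\pm$ and $\tau\in\mathcal C$, then $\pm(\tau-\sigma)$ has type $N$.

(b) Let $\sigma,\tau$ lie in the same family $\mathcal S_N^\pm$, $N\ge1$, with parameters $z,y$. Then $\tau-\sigma$ has at most $N-1$ sign changes. If it is nonzero with exactly $N-1$ sign changes, and $z\le y$ coordinatewise, then
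$$y_{k-1}<z_{k+1}\qquad(1\le k\le N).\tag{3}$$

(c) If $\tau-\sigma$ has type $k$, then $V_\tau-V_\sigma$ has type $k+\kappa$, and
$$M_{k+1}(\tau)\le M_{k+1}(\sigma)+2^{k+1}\max_{1\le j\le k}|M_j(\sigma)-M_j(\tau)|.$$
The inequality is strict unless $\sigma=\tau$. An empty maximum is $0$.

*Proof.* (a) Along each horizontal side of $\sigma$, the difference $\tau-\sigma$ is nondecreasing. It is nonnegative on side $0$ and nonpositive on side $N+1$, when these are horizontal. So its weak sign pattern has one switch for each of the sides $1,\dots,N$. The pattern ends with $+$ for $\mathcal S_N^+$ and with $-$ for $\mathcal S_N^-$.

(b) Take points $u_1<\dots<u_r$, avoiding the corners, at which $\tau-\sigma$ alternates strictly. Let $a_k$ and $b_k$ be the numbers of the horizontal sides of $\sigma$ and $\tau$ above $u_k$. Both sequences are nondecreasing, and all their terms have the same parity.

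After a positive sign, $a_k$ must increase by at least $2$. After a negative sign, $b_k$ must increase by at least $2$. Hence the integers $(a_k+b_k)/2$ increase strictly. They cannot equal $0$ or $N+1$, since then $\sigma(u_k)=\tau(u_k)$. Therefore $r\le N$.

If $r=N$, then $a_k+b_k=2k$, and each step increases exactly one of the two numbers by $2$. If also $z\le y$, then $b_1\le a_1$. So $(a_1,b_1)$ is either $(1,1)$ with positive sign or $(2,0)$ with negative sign. By induction, for every $k$ one of the following holds:

* the sign is positive and $(a_k,b_k)=(k,k)$, so $y_{k-1}<u_k<z_{k+1}$;
* the sign is negative and $(a_k,b_k)=(k+1,k-1)$, so $y_{k-1}=\tau(u_k)<\sigma(u_k)=z_{k+1}$.

(c) Suppose $V_\tau-V_\sigma$ alternates at $k+\kappa+1$ points and ends negative. If $\kappa=0$, add the point $0$, where it vanishes. On the resulting $k+1$ intervals, the integrals of $\tau-\sigma$ alternate and end negative. This contradicts type $k$.

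Thus $p\cdot(\mu_\sigma-\mu_\tau)$ is a nonnegative measure for some monic $p$ of degree $k+\kappa$ with roots in $[0,1]$. It is nonzero unless $\sigma=\tau$. Now integrate. The absolute values of the coefficients of $p$ sum to at most $2^{k+1}$, and the two masses agree when $\kappa=1$. ∎

**Lemma 6 (stability).** Let $\sigma,\tau$ lie in the same family $\mathcal S_{m+1}^\pm$, with $f_\sigma,f_\tau\le A$ on the support of $\nu$. Suppose that $|M_j(\sigma)-M_j(\tau)|\le\alpha$ for $j\le m+1$, where $\beta\le\alpha\le1$. Then
$$|G(\sigma)-G(\tau)|\le K\alpha^{1/(m+2)},\qquad K=A(Cn)^{m+2}.$$

*Proof.* By Lemma 5, $u=e^{-V_\sigma}-e^{-V_\tau}$ has at most $D=m+\kappa$ sign changes. The moments of $u\nu$ of orders $0,\dots,D$ are at most $2\alpha$ in absolute value. Let $p$ be monic with roots at the sign changes of $u$ on the support of $\nu$. Then
$$\int|p||u|\,d\nu\le2^{D+1}\alpha .$$

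In the discrete cases, put the roots midway between grid points. Then $|p|\ge(2n)^{-D}$ on the grid.

In case (LC), put $r=\alpha^{1/(m+2)}$. Then $|p|\ge r^D$ outside a set of measure $2Dr$, and $|u|\le2A$. Hence $\|u\|_1\le(4DA+2^{D+1})r$.

In all cases, conclude using $|G(\sigma)-G(\tau)|\le n(\|u\|_{L^1(\nu)}+\beta)$. ∎

Note that $K$ does not depend on $\beta$.

**Proposition 7.** For every $\tau\in\mathcal C$ there is a staircase $\sigma$ of order $m+1$ with the same $M_1,\dots,M_m$ and with $G(\sigma)\ge G(\tau)$.

*Proof.* Let $\sigma$ maximize $G$ on $\mathcal C$ subject to these moments. By the Fritz John rule [6, Theorem 6.1.1], some nontrivial linear combination of $G,M_1,\dots,M_m$ has nonpositive derivative at $\sigma$ in every direction $\tilde\sigma-\sigma$ with $\tilde\sigma\in\mathcal C$.

Write this combination as $\int h\,d\mu$, where $h=\lambda g-P$ and $\deg P\le m-1+\kappa$. If $\kappa=1$, the mass is constant, so we may add a constant to $P$ to obtain $\int h\,dW_\sigma=0$. Put
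$$\Psi(u)=\int_{(u,1]}h\,dW_\sigma,\qquad H(x)=\int_x^1\Psi(u)\,du .$$
By (2), $\sigma$ minimizes $\int\tilde\sigma\Psi$ over $\tilde\sigma\in\mathcal C$. The elements of $\mathcal C$ are the functions $\Lambda_0+(\Lambda-\Lambda_0)\pi([0,u])$, with $\pi$ a probability measure on $[0,1]$. Hence the measure $\pi$ of $\sigma$ is carried by the minimizers of $H$.

*Case 1: $\Psi$ vanishes on no interval.* Suppose $\Psi$ alternates at points $u_1<\dots<u_r$ of $(0,1)$. Then the integrals of $h\,dW_\sigma$ alternate over $(u_1,u_2],\dots,(u_r,1]$, preceded by $[0,u_1]$ if $\kappa=1$. So $h$ alternates at $r+\kappa$ points, and (1) gives $r\le m+2$.

A minimizer $x>0$ of $H$ has points with $\Psi>0$ arbitrarily close on its left. A minimizer $x<1$ has points with $\Psi<0$ arbitrarily close on its right. So if $H$ has $k$ interior minimizers and $k'$ endpoint minimizers, then $2k+k'\le m+2$. Thus $\sigma$ is a staircase with at most $2k+k'+1\le m+3$ sides.

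*Case 2: $\Psi$ vanishes on an interval.* Then $h$ vanishes on an interval. So $\lambda\ne0$, and $P$ coincides with $\lambda g$ on one side of $s$. For each of our objectives, $h$ then has one sign and $\int h\,dW_\sigma\neq0$. This forces $\kappa=0$. Inspecting the spike and the step shows that $h=0$ on $(s,1]$ and that $\Psi$ has a strict constant sign on $(0,s)$.

Therefore either $\sigma\equiv\Lambda$, and we are done, or $\sigma=0$ on $(0,s)$. In the latter case, all $\tilde\sigma$ that vanish on $(0,s)$ and have the prescribed moments give the same $\int h\,d\mu$, hence the same $G$. Among them, maximize $M_{m+1}$.

Repeat Case 1 with $\pi$ carried by $[s,1]$ and with $h$ a nonzero polynomial of degree at most $m$. This gives $2k+k'\le m+1$ relative to $[s,1]$, hence $2k+k'\le m+2$ relative to $[0,1]$. ∎

## 4. The moment-preserving flow

Fix a family $\mathcal S_N^\pm$ with $1\le N\le m+1$. We place *marks* on the two axes.

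* The *fixed marks* are $0,1/n,\dots,1$ and $s$ on the horizontal axis, and $\Lambda_0,0,\Lambda$ on the vertical axis. Repetitions are ignored.
* The *moving marks* are $z_1,\dots,z_N$, each on its own axis.

A *gap* is the distance between consecutive marks on an axis. Call $z$ *regular* if all gaps are positive. If $d_i^-$ and $d_i^+$ are the gaps adjacent to $z_i$, define the local scale $r_i$ by
$$1/r_i=1/d_i^-+1/d_i^+ .$$

Let $z$ be regular. Let $\rho_i$ be the projection to $[0,1]$ of length measure on side $i$. It is Lebesgue measure on $(z_{i-1},z_{i+1})$ for a horizontal side, and $\ell_i\delta_{z_i}$ for a vertical side. Put $\psi_i(t)=\rho_i([0,t])$.

Raising a horizontal side increases $\sigma$, and moving a vertical side to the right decreases it. Hence, $W$-almost everywhere,
$$\dot V=\dot c\pm\sum_{i=1}^N(-1)^i\dot z_i\psi_i .\tag{4}$$

Form the matrix with entries $\int t^k\psi\,dW$. Its rows are indexed by $0\le k\le N-2+\kappa$. Its columns are indexed by $\psi_1,\dots,\psi_N$, preceded by the constant function $1$ if $\kappa=1$. Let $D_i$ be the determinant obtained by deleting the column $\psi_i$, with an empty determinant equal to $1$.

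Let $l_1<\dots<l_{N-1}$ be the indices other than $i$. We claim that
$$D_i=\int_{t_{1-\kappa}<\dots<t_{N-1}}\ \prod_{1-\kappa\le j<k\le N-1}(t_k-t_j)\ \prod_{k=1}^{N-1}\rho_{l_k}\big((t_{k-1},t_k]\big)\ dW^{\otimes(N-1+\kappa)},\tag{5}$$
where $t_0=0$ if $\kappa=0$.

Indeed, Andréief's identity (the continuous Cauchy–Binet formula) writes $D_i$ as the integral of the Vandermonde determinant times $\det[\psi(t_k)]$. Subtracting consecutive rows turns the latter into $\det[\rho_{l_j}((t_{k-1},t_k])]$. The supports of the $\rho_l$ are ordered from left to right, and so are the intervals. Hence only the identity permutation contributes, which proves (5).

If all gaps are at least $\gamma\in(0,1)$, then
$$D_i\ge(\eta\gamma)^{CN^2}.\tag{6}$$
To see this, for $0\le l\le N$ choose an abscissa $u_l$ on whichever of sides $l,l+1$ is horizontal, at distance between $\gamma/6$ and $\gamma/3$ from their common corner. Then $u_l-u_{l-1}\ge\gamma/3$ and $\rho_l((u_{l-1},u_l])\ge\gamma/3$. Delete $u_i$, and use the remaining points as $t_0,\dots,t_{N-1}$, replacing $t_0$ by $0$ if $\kappa=0$. Integrating over these choices with $W\ge\eta\,dt$ gives (6).

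On regular points define the flow
$$\dot z_i=F_i(z):=\frac{D_i}{\sum_l D_l/r_l}.$$
Thus $F_i>0$ and $\sum_iF_i/r_i=1$.

**Lemma 8 (trajectories are short).** The flow preserves $M_1,\dots,M_{N-1}$. A trajectory on which all gaps are at least $\gamma$ has duration at most
$$\Theta=2N\big(1+\log(2\Lambda/\gamma)\big).$$

*Proof.* The signed maximal minors of our matrix form a vector in its kernel. So $\sum(-1)^iD_i\psi_i$, plus a constant if $\kappa=1$, is $W$-orthogonal to all polynomials of degree at most $N-2+\kappa$. When $\kappa=1$, this constant is determined by orthogonality to $1$, and so is $\dot c$ in (4). Hence $\dot V$ is orthogonal to the same polynomials, and (2) gives the first claim.

Let $\sigma\ne\tau$ be the initial and final staircases of a trajectory. Their parameters satisfy $z\le y$. If $\tau-\sigma$ had at most $N-2$ sign changes, then one of $\pm(\tau-\sigma)$ would have type $N-2$. Lemma 5(c) would then contradict the equality of moments. So (3) holds.

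Consecutive moving marks on an axis have the form $z_{k-1},z_{k+1}$. By (3), the lower one never reaches the initial position of the upper one. So the two ends of any gap are weakly separated by a constant $\xi$ throughout the trajectory. This is trivially true also when one end is fixed.

Consequently $d_i^\pm\ge\max(\gamma,|z_i-\xi|)$, where $z_i$ is monotone and stays on one side of $\xi$. Writing $\theta$ for time,
$$\int\frac{\dot z_i}{d_i^\pm}\,d\theta\le\int_0^{2\Lambda}\frac{du}{\max(\gamma,u)}=1+\log\frac{2\Lambda}\gamma .$$
These $2N$ integrands sum to $1$. ∎

Put $L=\lceil\log_2(\Lambda/\eta)\rceil$ in case (LC), and $L=\Lambda$ otherwise. In every case $L$ is polynomial in $n$ and $\log(A/\beta)$. Put $\delta=c_0/(N^2L)$, where $c_0$ is a small absolute constant.

**Lemma 9 (uniform analyticity).** For every regular $z$, the functions $F$, $G$ and $M_1,\dots,M_N$ extend holomorphically to the polydisc $|\zeta_i-z_i|<\delta r_i(z)$. There they satisfy $|F_i|\le2r_i(z)$ and $|G|,|M_j|\le Cn$.

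*Proof.* Replacing $z$ by $\zeta$ multiplies each gap by a complex factor $1+O(\delta)$. Let $T:[0,1]\to\mathbb C$ send each horizontal mark to its new position and be affine between marks. Then $T'=1+O(\delta)$.

We define perturbed objects, marked by tildes, that are holomorphic in $\zeta$. For real $\zeta$ they will be the pullbacks under $T$ of the objects attached to $\zeta$.

*Lengths.* Put $\tilde\rho_l=T'\rho_l$ for a horizontal side. For a vertical side, let $\tilde\rho_l$ be $\delta_{z_l}$ times the new length. Then
$$\tilde\rho_l=(1+O(\delta))\rho_l,\qquad T(t')-T(t)=(1+O(\delta))(t'-t).$$

*Potential.* Let $\tilde\sigma$ be $\sigma$ with its heights replaced by the new ones. Since $0$ is a mark, $\tilde\sigma=(1+O(\delta))\sigma$. Let $x$ be a mark at which $V$ is minimal, with $x=0$ if $\kappa=0$. Write $V=b+U$ with $b=V(x)$. Since $\sigma$ has one sign on each side of $x$,
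$$\tilde U(t):=\int_x^t\tilde\sigma\,T'=(1+O(\delta))\,U(t).$$

Where $U\le2L$, this gives $e^{-\tilde U}=(1+O(\delta L))e^{-U}$. This covers the discrete cases, where $U\le\Lambda=L$. In case (LC), where $U>2L$ we have instead
$$|e^{-\tilde U}-e^{-U}|\le C\delta Ue^{-3U/4}=O(\delta e^{-L})=O(\delta\eta/\Lambda).\tag{7}$$

*Normalization.* Let $\tilde\nu=T'dt$ in case (LC), and $\tilde\nu=\nu$ otherwise. Put $Z=\int e^{-U}d\nu$ and $\tilde Z=\int e^{-\tilde U}d\tilde\nu$. In case (LC) we have $Z\ge1/(3\Lambda)$, because $U$ is $\Lambda$-Lipschitz with minimum $0$. So in all cases $\tilde Z=(1+O(\delta L))Z$.

If $\kappa=0$, put $\tilde b=0$. If $\kappa=1$, the mass condition says that $\tilde b$ is a fixed point of
$$w\mapsto\log\tilde Z-\log\Big(1+\eta w+\eta\int\tilde U\,T'\Big).$$
Since $\eta\Lambda$ is small, this map is a $\frac12$-contraction on $|w-b|\le1$. It moves $b$ by $O(\delta L)$. So it has a fixed point $\tilde b=b+O(\delta L)$, holomorphic in $\zeta$.

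*Conclusion.* In case (LC) we have $e^{-b}\le2/Z\le6\Lambda$. So the error (7), multiplied by $e^{-b}$, is $O(\delta\eta)$. In all cases, therefore,
$$\tilde W:=e^{-\tilde b-\tilde U}\tilde\nu+\eta T'dt=(1+O(\delta L))\,W .$$
The nonnegative integrand in (5) is thus multiplied by $1+O(\delta N^2+\delta NL)=1+O(c_0)$. Hence each $D_i$, each $r_i$, and each $F_i$ changes by a factor $1+O(c_0)$. Since $F_i(z)\le r_i(z)$, this proves the bound on $F$.

Finally, $G$ and $M_j$ extend by integrating against $e^{-\tilde b-\tilde U}\tilde\nu-\eta(\tilde b+\tilde U)T'dt$, which has total variation $O(1)$. For $G$ we use that $T$ fixes $s$ and that $g$ is affine on each side of $s$. ∎

## 5. Tracing the flow

A *sweep of order* $N$ is a continuous path in $\mathcal S_N^\pm$ from a member of $\mathcal S_{N-1}^\pm$ to a member of $\mathcal S_{N-1}^\mp$, along which $M_1,\dots,M_{N-1}$ stay within $\beta$ of their initial values.

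In this section, "polynomial" means polynomial in $m$, $n$, $\log(1/\beta)$ and the bit length of the data.

**Proposition 10.** A piecewise polynomial sweep from any rational $\sigma\in\mathcal S_{N-1}^\pm$ can be computed in polynomial time. So can a point on it that minimizes $|M_N-q_N|$, or maximizes $G$, to within $\beta$. The bit lengths of this point and of the final point are bounded by a polynomial independent of $\sigma$.

*Proof.* Moving $z$ by $\gamma$ in the sup norm changes $\sigma$ in $L^1$ by $O(N\Lambda\gamma)$. It changes $V$ uniformly, and by (2) also $\mu_\sigma$ in total variation, by $O(N\Lambda\gamma)$.

Choose a rational $\gamma\le\beta/(CN^2n^2\Lambda)$ such that distinct fixed marks are at least $10\gamma$ apart. We can keep $\log(1/\gamma)$ polynomial.

*The path.* Add a null side at the beginning of $\sigma$. Then repeat the following steps, making the moves in steps 1 and 2 along straight segments.

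1. If $\ell_i<10\gamma$ for some $1\le i\le N+1$, shrink that side to length zero by moving one parameter, and stop.
2. Move every $z_i$ that is within $2\gamma$ of a fixed mark $x$ to $x+2\gamma$. All gaps are now at least $2\gamma$.
3. Follow the flow until the smallest gap lies in $[\gamma,3\gamma/2]$.

Step 2 stays in the polytope, because after step 1 no moving mark is near the top of its axis or near another moving mark. By Lemma 8, step 3 lasts at most $\Theta$.

Gaps with a fixed lower end do not shrink under the flow. So after step 3, either step 1 stops the process or step 2 carries a moving mark upward across a fixed mark. There are therefore $O(Nn)$ rounds. By the choice of $\gamma$, the straight segments change the $M_j$ and $G$ by at most $\beta/2$ in total.

If the collapsed side is the last one, the final staircase lies in $\mathcal S_{N-1}^\mp$. Otherwise its two neighbours merge, and the staircase lies in $\mathcal S_{N-2}^\pm\subset\mathcal S_{N-1}^\mp$. So the path is a sweep. It remains to carry out step 3 in finite precision.

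*Evaluating the field.* At a rational point with gaps at least $\gamma/2$, the values of $F$, $M_j$ and $G$ can be computed to $Q$ bits in time polynomial also in $Q$. The constant $b=\min V$ is found by bisection. It lies in $[-\log(6\Lambda),0]$ for (LC) and in $[-\Lambda,0]$ otherwise, so $e^{-V}\le 2^{\mathrm{poly}}$. The matrix entries are finite sums and elementary integrals of polynomials times exponentials. The denominator of $F$ is bounded below using (6).

*One time step.* We use Picard iteration with Chebyshev interpolation [7]. At the current point $z$, measure coordinate $i$ in units of $r_i(z)$. By Lemma 9 and Cauchy's estimate, $F$ is bounded by $2$ and is $(4/\delta)$-Lipschitz in the sup norm on the polydisc of radius $\delta/2$. So the solution $z(\theta)$ starting at $z$ is holomorphic for $|\theta|<\delta/4$ and stays in that polydisc.

Let $h_0=\delta/(100Q)$. Let $\Pi$ be polynomial interpolation at $Q$ Chebyshev nodes of $[0,h_0]$. Its operator norm is at most $Q$, and by analyticity it approximates $F(z(\theta))$ within $O(2^{-Q})$. Starting from the constant path, iterate
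$$y\ \longmapsto\ z+\int_0^\theta\Pi[F(y)] .$$
Each iteration multiplies the error by at most $4h_0Q/\delta=1/25$ and adds $O(2^{-Q})$, including rounding. After $Q$ iterations we have a rational polynomial path with error $O(2^{-Q})$.

*Accumulated error.* Over a time $\delta/8$, a small perturbation grows by a factor $O(1)$ in the scaled norm. Since $\gamma/4\le r_i\le2\Lambda$, it grows by a factor $O(\Lambda/\gamma)$ in the ordinary sup norm. Over all of step 3, the amplification is at most
$$(C\Lambda/\gamma)^{1+8\Theta/\delta}=2^{\mathrm{poly}},$$
which does not depend on $Q$. There are at most $1+\Theta/h_0$ time steps. So a polynomial $Q$ keeps the computed path within $\gamma/100$ of the exact trajectory. This has no more effect on the moments than one straight segment.

The logarithm of each gap changes at speed at most $1$. Testing the gaps after each time step therefore implements the stopping rule. Round the parameters to a fixed polynomial precision at the start and after each time step, using short straight segments. This bounds the bit lengths.

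*Optimization.* By Lemma 9, on each time step $M_N$ and $G$ are approximated by their interpolation polynomials within $2^{\mathrm{poly}-Q}$. Univariate rational polynomials, and their absolute values, can be optimized on an interval to any given accuracy in polynomial time. On the straight segments it suffices to test the endpoints. ∎

## 6. Proof of Theorem 1

A sweep of order $N$ has one end in $\mathcal S_{N-1}^+$ and the other in $\mathcal S_{N-1}^-$. Lemma 5(a),(c) and the intermediate value theorem give the following.

> **Bracketing.** Suppose $|M_j-q_j|\le\alpha$ for all $j<N$, both along a sweep of order $N$ and at some $\tau\in\mathcal C$. Then at some point of the sweep, $M_N$ is within $2^{N+1}\alpha$ of $M_N(\tau)$.

### The algorithm

Put $\Gamma=2^{(m+2)^2}$, and let $\sigma_0$ be the only member of $\mathcal S_0^+$.

1. For $N=1,\dots,m$, sweep from $\sigma_{N-1}$. Let $\sigma_N\in\mathcal S_N^+$ minimize $|M_N-q_N|$ on this sweep to within $\beta$.
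2. Compute $\max_{j\le m}|M_j(\sigma_m)-q_j|$ to within $\beta$. If the result exceeds $\Gamma\beta$, report infeasibility.
3. Otherwise sweep from $\sigma_m$ through $\mathcal S_{m+1}^+$. From the final point, which lies in $\mathcal S_m^-$, sweep through $\mathcal S_{m+1}^-$.
4. Let $\hat\sigma$ maximize $G$ on these two sweeps to within $\beta$. Output $\hat f=f_{\hat\sigma}$.

If the algorithm reaches step 3, then $\hat f$ and all points of the last two sweeps have moments within $2\Gamma\beta$ of $q$.

### Feasibility

Suppose some feasible vector $q^\circ$ is within $\beta$ of $q$. This includes the case $q^\circ=q$. Lemma 4 gives $\tau\in\mathcal C$ with moments within $2\beta$ of $q$.

Put $\alpha_N=\max_{j\le N}|M_j(\sigma_N)-q_j|$, with $\alpha_0=0$. Bracketing gives
$$\alpha_N\le2^{N+1}(\alpha_{N-1}+2\beta)+3\beta .$$
Hence $\alpha_N+4\beta\le2^{N+1}(\alpha_{N-1}+4\beta)$, and so $\alpha_m+4\beta\le\Gamma\beta$. The algorithm therefore does not report infeasibility.

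### Optimality

Let $\alpha_*=2^{-m-4}$, or $\alpha_*=\min(2^{-m-4},v/12)$ in case (LC). Let $f$ be any profile whose moments are within $\alpha$ of $q$, where $2\Gamma\beta\le\alpha\le\alpha_*$.

Lemma 4 and Proposition 7 give a staircase $\tau$ of order $m+1$ with moments within $2\alpha$ of $q$ and with $G(\tau)\ge G(f\nu)-n\beta$. One of the last two sweeps lies in the same family as $\tau$. By bracketing, it contains a point whose $M_1,\dots,M_{m+1}$ are within $2^{m+3}\alpha$ of those of $\tau$. After enlarging the absolute constant in $K$, Lemma 6 gives
$$G(f\nu)\le G(\hat f\nu)+K\alpha^{1/(m+2)}.\tag{8}$$

We must also show that an approximately feasible law cannot overshoot the optimum by much. Suppose $q$ is feasible, and let $\beta\to0$ with $f$ and $\alpha$ fixed. This uses only the existence of the sweeps, so $q$ may be real. A subsequence of the outputs converges weakly to a member of $\mathcal P(q)$, and the objective converges along it. Since $K$ is independent of $\beta$, (8) yields
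$$G(f\nu)\le\mathrm{OPT}(q)+K\alpha^{1/(m+2)}\tag{9}$$
for every profile $f$ with moments within $\alpha\le\alpha_*$ of $q$.

Now return to a feasible $q^\circ$ within $\beta$ of $q$. Apply (8) to an optimizer for $q^\circ$. Apply (9), for the vector $q^\circ$, to $\hat f$. Together they give
$$|G(\hat f\nu)-\mathrm{OPT}(q^\circ)|\le CK(3\Gamma\beta)^{1/(m+2)} .$$
The numbers $\log K$, $\log\Gamma$ and $\log(1/\alpha_*)$ are polynomial in the input size. So a polynomial value of $\log(1/\beta)$ gives accuracy $\varepsilon$. With Proposition 10, this proves Theorem 1 on bounded domains.

### Unbounded intervals

We may assume $q_1\in I$ and $v>0$. Scale so that $q_2\le1$, and put $I_R=I\cap[-R,R]$ for integers $R$. We run the algorithm on $I_R$ with data $q$, for an $R$ chosen below. Any output is a log-concave law on $I$ with the required moment accuracy.

Suppose $q$ is feasible, and let $X$ be an optimizer. Let $q^R$ be the moment vector of $X$ conditioned on $I_R$. The exponential tail bound gives $\|q^R-q\|_\infty\le e^{-R/2}$ for $R\ge Cm^2$.

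Let $\mathrm{OPT}_R$ be the optimum on $I_R$ for the moments $q^R$. The conditioned law shows that $\mathrm{OPT}_R\ge\mathrm{OPT}-e^{-R/2}$.

For the other direction, apply (9) on $I_{R+1}$ and undo the rescaling. For $R\ge C(m^2+\log(1/v))$ this gives
$$\mathrm{OPT}_R\le\mathrm{OPT}_{R+1}+C^mR^2v^{-1/2}e^{-R/(2m+4)} .$$
The uniform exponential tail bound and weak compactness give $\limsup_R\mathrm{OPT}_R\le\mathrm{OPT}$. Summing the last display, we get $|\mathrm{OPT}_R-\mathrm{OPT}|\le\varepsilon/2$ once $R$ exceeds a polynomial bound.

On $I_R$, the algorithm needs only $\beta=2^{-\mathrm{poly}}R^{-O(m)}$ for accuracy $\varepsilon/2$. A polynomial $R$ therefore also puts the rescaled $q^R$ within $\beta$ of the rescaled $q$. The preceding analysis applies with $q^\circ=q^R$. ∎

**Proof of the Corollary.** The cost is a supremum of convex $(c_1+c_2)$-Lipschitz functions of $s$. Theorem 1 evaluates it to any accuracy $\varepsilon'$. Use ternary search, discarding the outer third next to the larger computed value. By convexity, each step raises the minimum over the remaining interval by at most $2\varepsilon'$. Polynomially many steps suffice. ∎

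## 7. Proof of Theorem 2

We may assume that $s$ is interior to $I$, since otherwise the objective is constant on $\mathcal P(q)$. Condition an optimizer on $I_R=I\cap[-R,R]$. Apply Lemma 4 and Proposition 7, with $\beta\to0$ sufficiently fast as $R\to\infty$.

We obtain densities $f_R$ whose moments tend to $q$ and whose objective values have lower limit at least OPT. Each $(-\log f_R)'$ is a staircase of order $m+1$, in a rectangle that tends to $I\times\mathbb R$.

Pass to a subsequence along which the family is fixed, all parameters converge in $[-\infty,\infty]$, and $f_R\to f$ weakly and almost everywhere. The uniform tail bound shows that $f\in\mathcal P(q)$ and that $f$ is optimal.

The horizontal sides with finite limiting height are consecutive among the horizontal sides. Say there are $k+1$ of them, and let $J$ be the limit of the interval they cover.

The convex functions $-\log f_R$ have locally bounded slopes in the interior of the support of $f$, so that interior lies in $J$. Conversely, their slopes are bounded on compact subsets of the interior of $J$, so $f$ is positive there. Thus $f$ has support $\bar J$ and at most $k$ kinks.

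These horizontal sides, and the vertical sides between them, use $2k+1$ of the sides $1,\dots,m+1$. Each of the $k'$ endpoints of $J$ interior to $I$ uses one more vertical side from this range. Hence $2k+1+k'\le m+1$, so $f$ has index at most $m$.

For the second assertion, let $f$ have index at most $m$. Beyond each endpoint of its support that is interior to $I$, continue $-\log f$ with slope $-R$ on the left or $R$ on the right. For large $R$, the derivative is a staircase in $I_R\times[-R,R]$ with $2k+k'+3\le m+3$ sides. It lies in a family $\mathcal S_{m+1}^\pm$ whose sign can be taken independent of $R$.

Suppose $f$ and $\tilde f$ receive the same sign. By Lemma 5(b) and Rolle's theorem, their continued potentials cross at most $m+1$ times. Letting $R\to\infty$, we see that $f-\tilde f$ has at most $m+1$ sign changes. If their moments of orders $0,\dots,m+1$ agree, then integrating against a polynomial with the same sign changes gives $f=\tilde f$. So each of the two signs accounts for at most one density. ∎

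## 8. Proof of Theorem 3

We reduce from SUBSET SUM, with positive integers $b_1,\dots,b_d$ and a target $0\le b\le\Sigma:=\sum b_i$. Let $\xi=1/(Cd\Sigma)$ for a large integer $C$.

*Blocks.* Divide $\{0,\dots,6d-1\}$ into $d$ blocks of six. Consider positive sequences $u$ whose $i$th block is
$$(\tfrac12,\ 1,\ x_i,\ y_i,\ 1,\ \tfrac18).$$
Call the two middle positions *light* and the other four *heavy*. Put
$$f_j=2^{-\Phi(j)}u_j,\qquad \Phi(j)=10\sum_{i=1}^{d-1}\big|j-6i+\tfrac12\big| .$$

The function $\Phi$ is affine on each block and has second difference $10$ at the positions next to a block boundary. The log-concavity inequalities at those positions involve only heavy values and hold with room to spare. Within a block, log-concavity says
$$x\le2,\qquad y\le x^2,\qquad x\le y^2,\qquad y\le8 .$$
These inequalities imply $1\le x\le2$ and
$$y-3x+2\le(x-1)(x-2)\le0 .\tag{10}$$
Equality throughout holds only at $(1,1)$ and $(2,4)$.

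*Moments.* Let $m=4d$, and let $\omega(t)=\prod_{j\text{ heavy}}(t-j)$. This polynomial is positive at light positions. Put $w_j=1$ at heavy positions, and $w_j=\theta b_i/\omega(j)$ at the light positions of block $i$. Here $\theta=2^{-\mathrm{poly}}$ is sufficiently small. Use the weights $\nu_j=2^{\Phi(j)}w_j$, so that $f_j\nu_j=w_ju_j$. Set
$$S=(2+2\xi)(\Sigma-b)+(6-6\xi)b .$$

Let $u^\circ$ have the displayed heavy values and all light values equal to $S/(2\Sigma)$. Put $Z=\sum w_ju_j^\circ$, and let $q$ be the moment vector of the law $w_ju^\circ_j/Z$.

Write an arbitrary law as $w_ju_j/Z$. Test the moment equations against $\omega$ and the Lagrange polynomials $L_j$ of the heavy positions. They become equivalent to
$$\sum_ib_i(x_i+y_i)=S,\qquad u_j-u_j^\circ=-\sum_{l\text{ light}}w_lL_j(l)(u_l-u_l^\circ)\quad(j\text{ heavy}).\tag{11}$$

For a law with moment errors at most $\varepsilon$, these equations hold within $2^{\mathrm{poly}}\varepsilon$. The first one bounds the light values. The second then puts the heavy values within $\xi^2$ of the displayed ones, provided that $\theta$, and then $\varepsilon$, are chosen as sufficiently small numbers of the form $2^{-\mathrm{poly}}$.

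*Objective.* Choose a rational $g$ with $\mathbb Eg(X)=\sum_i(y_i-3x_i+2)$.

Suppose some subset sums to $b$. Use $(x_i,y_i)=(2-\xi,4-5\xi)$ on its blocks and $(1+\xi,1+\xi)$ on the others. Define the heavy values by (11). Before this correction, all inequalities have slack at least $\xi/2$, so the law is feasible. Its objective is $-2d\xi$.

The algorithm must therefore output a log-concave law with moment errors at most $\varepsilon$ and objective at least $-3d\xi$. For this law, (10) holds up to $O(\xi^2)$. So every $(x_i,y_i)$ is within $O(d\xi)$ of $(1,1)$ or $(2,4)$.

Let $b'$ be the sum of the $b_i$ over the blocks near $(2,4)$. The first equation of (11) gives $|b'-b|=O(d\xi\Sigma)<1$, so $b'=b$. Rounding the output and checking the resulting subset therefore decides SUBSET SUM in polynomial time. ∎

## 9. Scope

I have not optimized the exponent in Theorem 1. Feasibility is decided up to an exponentially small tolerance, as is usual in numerical optimization. The hardness proof uses unequal weights. The complexity for arbitrary objectives with equal weights, and for objectives with several thresholds, is not settled here.
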